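\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bx{\bar{x}}
\def\by{\bar{y}}
\def\wt{\operatorname{wt}}
\def\tA{\mathsf{A}}
\def\tB{\mathsf{B}}
\def\tC{\mathsf{C}}
\def\tR{\mathsf{R}}

\begin{document}

\title{On the enumeration of transversal structures by corner insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fusy, Narmanli and Schaeffer on the asymptotic number $t_n(v)$ of transversal structures with $n$ inner vertices and weight $v\geq 0$ per quadrangular inner face. For $v=0$ it reads $t_n(0)\sim c\,(27/2)^n n^{-1-\pi/\arccos(7/8)}$. We grow the structures one vertex at a time from a corner, and a telescoping sum turns the growth rule into the recurrence of a quadrant walk. Neither bipolar orientations nor the bijection of Kenyon, Miller, Sheffield and Wilson are needed. The proof also shows that the generating function is not D-finite for any rational $v\geq 0$.
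\end{abstract}

\maketitle

\section{Introduction}

Transversal structures, or regular edge labelings~\cite{He,Fu}, record the contacts between the tiles when a rectangle is cut into rectangles. Their quadrangular faces stand for the points shared by four tiles. Without such faces one gets the generic rectangulations of~\cite{Re}. Fusy, Narmanli and Schaeffer~\cite[Theorem~4.3]{FNS} proved that, with a weight $v$ on each quadrangular face, the number of structures of size $n$ is equivalent to $c\,\gamma(v)^nn^{-\alpha(v)}$, with explicit $\gamma(v)$ and $\alpha(v)$. They deduced that the generating function is not D-finite for $v\in\{0,1\}$.

Their proof reaches a random walk in four stages. The red edges are shown to form a plane bipolar poset. The blue edges within each face of this poset are encoded by a lattice path. The poset is sent to a walk by the bijection of Kenyon, Miller, Sheffield and Wilson (KMSW)~\cite{KMSW}. Finally the steps are grouped, so that the length of the walk counts vertices rather than edges.

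The other counting methods that we know do not give the whole theorem. The recurrence of Inoue, Takahashi and Fujimaki~\cite{ITF} yields the estimate for $v=0$ only, as observed in~\cite[Section~4]{FNS}. The walks of~\cite{ACFF} also concern $v=0$, and their consecutive steps are not independent. The recurrence of Conant and Michaels~\cite{CM} covers all $v$, but has alternating signs.

\medskip

\noindent{\bf Overview of the results.}
We replace the four stages by one local operation and one telescoping sum. In Section~\ref{sec:tree} we show, starting from the definition and Euler's formula, that every transversal structure is built in a unique way by inserting vertices at its top-right corner. The number of possible insertions depends on an unbounded list of degrees, so this does not look like a walk in dimension two. The key point, in Section~\ref{sec:exact}, is a product weight on this list whose sum over all insertions telescopes. What remains is exactly one step of a quadrant walk.

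In Section~\ref{sec:asympt} we deduce the full statement of~\cite[Theorem~4.3]{FNS}, including the form of the dependence on the boundary degrees. Here we rely on the same two general theorems as~\cite{FNS}: the local limit theorem of Denisov and Wachtel~\cite{DW}, and the arithmetic criterion stated by Bostan, Raschel and Salvy~\cite{BRS}. They are the only results that the proof quotes. All computations are done by hand, and a norm argument valid for all rational $v\geq0$ replaces the separate tests for cyclotomic factors.

Several ingredients are borrowed. Inserting a tile at a corner is a classical way to generate floorplans~\cite{Hong,Na,ABP,MM}. Our variant is modelled on the generating tree for plane bipolar posets in~\cite[Section~5.2]{FNS}. For families of permutations whose generating tree has just two labels, the passage from the tree to an equation of quadrant type is found in~\cite{BM,BGRR}; see also~\cite[Section~3.2]{FNS}. Counting angles by Euler's formula is standard for orthogonal drawings~\cite{Ta}.

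\section{Transversal structures and corner insertion}\label{sec:tree}

We first describe the faces and the border of a transversal structure (Section~\ref{sec:def}), and then the insertion of a vertex (Section~\ref{sec:insert}).

\subsection{Transversal structures}\label{sec:def}

Consider a planar map, possibly with loops and multiple edges, whose outer face is bounded by a simple cycle $W,N,E,S$ (in clockwise order). We call it a \emph{colored map} if each inner edge is oriented and colored red or blue, in such a way that:
\begin{itemize}
\item[(T1):] inner edges are blue and outgoing at $W$, red and ingoing at $N$, blue and ingoing at $E$, red and outgoing at $S$;
\item[(T2):] turning clockwise around an inner vertex, one meets four non-empty \emph{groups} of edges, which are successively outgoing red, outgoing blue, ingoing red and ingoing blue.
\end{itemize}
A \emph{transversal structure} is a colored map that is simple. Its \emph{size} is its number of inner vertices, and its \emph{$WE$-type} is $(\deg W-2,\deg E-2)$.

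Give the half-edges of the four kinds in (T2) the respective directions $\uparrow,\rightarrow,\downarrow,\leftarrow$. Give the outer half-edges the diagonal directions that they have when $W,N,E,S$ are drawn as on a compass. The two halves of any edge then have opposite directions. The \emph{angle} of a corner in an inner face is the clockwise rotation from the direction of its first half-edge to that of its second one, in clockwise order around the vertex.

At an inner vertex the angles are $0$ (within a group) or $\pi/2$ (between two groups), and they add up to $2\pi$. At an outer vertex they are $\pi/4,0,\ldots,0,\pi/4$, or just $\pi/2$ if the vertex has degree $2$.

\begin{lemma}\label{lem:faces}
A colored map whose faces all have degree at least $3$ is a transversal structure. Each of its inner faces is a quadrangle with four right angles, or a triangle with angles $0,\frac\pi2,\frac\pi2$ or $\frac\pi4,\frac\pi4,\frac\pi2$.
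\end{lemma}

\begin{proof}
For an inner face $F$, let $\tau(F)$ be the sum of $\pi-\theta$ over the angles $\theta$ of $F$. This is the total rotation of the direction of travel in a tour around $F$, so it is a positive multiple of $2\pi$.

Let $C$ be a simple cycle, with $m$ vertices strictly inside it and $e$ edges inside or on it. It encloses $2e-|C|$ corners and, by Euler's formula, $e-m-|C|+1$ faces. If $\theta(C)$ denotes the total angle of the enclosed corners at vertices of $C$, then
\begin{equation}\label{eq:euler}
\sum_{F\text{ inside }C}\big(\tau(F)-2\pi\big)=(|C|-2)\pi-\theta(C).
\end{equation}
The right side is $0$ for the outer cycle, so $\tau(F)=2\pi$ for all $F$. Thus the angles of a face of degree $d$ add up to $(d-2)\pi$. Since they lie in $\{0,\frac\pi4,\frac\pi2\}$, only the listed faces are possible.

Now \eqref{eq:euler} gives $\theta(C)=(|C|-2)\pi$ for every $C$, which excludes loops. If $|C|=2$ then $\theta(C)=0$, so the face inside $C$ along an edge of $C$ has two zero angles. No listed face does, hence the map is simple.
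\end{proof}

\begin{lemma}\label{lem:border}
In a transversal structure of positive size, the inner faces incident to outer vertices are triangles. Every outer vertex has at least one inner edge. Each such edge leads to an inner vertex, at which it is alone in its group.
\end{lemma}

\begin{proof}
Suppose that an inner edge joins two outer vertices. Each face along it has two angles below $\pi/2$, so it is a triangle in which these angles are $\pi/4$. Its other two sides are then outer edges, and the size is $0$, a contradiction.

Suppose that an outer vertex has degree $2$. Its inner face is not a triangle, by the previous paragraph. Hence this face has four right angles, so all its sides have diagonal directions, and again the size is $0$.

All angles at outer vertices are therefore below $\pi/2$. By Lemma~\ref{lem:faces}, the faces that contain them are triangles whose angles at inner vertices are right. So an inner edge incident to an outer vertex lies between two right angles at its other end.
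\end{proof}

In particular there is a single structure of size $1$. For a structure $X$ of positive size, we use the following notation.
\begin{itemize}
\item Its $WE$-type is $(\ell,k)$.
\item The neighbors of $N$ are $W=a_0,a_1,\ldots,a_h,a_{h+1}=E$, from left to right.
\item The neighbors of $E$ are $N=b_0,b_1,\ldots,b_k,b_{k+1}=S$, from top to bottom.
\item For $1\leq i\leq h$, the number of ingoing blue edges at $a_i$ is $m_i$.
\end{itemize}
By Lemma~\ref{lem:border} and (T2), the triangles around $N$ provide blue edges $a_{i-1}\to a_i$, and those around $E$ provide red edges $b_{j+1}\to b_j$. Moreover $m_1=1$, and $a_i$ is not adjacent to $W$ for $2\le i\le h$. The triangle along the edge $NE$ shows that $a_h=b_1$; we call this vertex the \emph{corner vertex}. The \emph{profile} of $X$ is $(\ell,k;m_1,\ldots,m_h)$.

\subsection{A generating tree}\label{sec:insert}

For a given $i\in\{1,\ldots,h\}$, let $c_1=a_{i-1},c_2,\ldots,c_{m_i}$ be the blue in-neighbors of $a_i$, from top to bottom. For $j<m_i$, the face between $c_j\to a_i$ and $c_{j+1}\to a_i$ has a zero angle at $a_i$. It is thus a triangle with two right angles, and its third side is a red edge $c_{j+1}\to c_j$.

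A \emph{child} of $X$ is obtained by choosing a row of the table below, and indices in the given range (with $1\leq i\leq h$). We erase the listed edges, which merges a chain of triangles into one face along $NE$. In this face we put a new vertex $u$, with a red edge $u\to N$, a blue edge $u\to E$, and the listed ingoing edges. See Figure~\ref{fig:children}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l|l}
type & range & erased edges & blue, to $u$ & red, to $u$\\ \hline
$\tR_j$ & $1\le j\le k$ & $b_1E,\ldots,b_jE$ & $b_1,\ldots,b_j$ & $b_{j+1}$\\
$\tA_{i,j}$ & $1\le j\le m_i$ & $a_iN,\ldots,a_hN$;\ \ $c_1a_i,\ldots,c_{j-1}a_i$ & $c_1,\ldots,c_j$ & $a_i,\ldots,a_h$\\
$\tB_{i,j}$ & $1\le j< m_i$ & $a_iN,\ldots,a_hN$;\ \ $c_1a_i,\ldots,c_{j}a_i$ & $c_1,\ldots,c_j$ & $a_i,\ldots,a_h$\\
$\tC_{i,j}$ & $1\le j< m_i$ & $a_iN,\ldots,a_hN$;\ \ $c_1a_i,\ldots,c_{j}a_i$ & $c_1,\ldots,c_j$ & $c_{j+1},a_i,\ldots,a_h$
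\end{tabular}
\end{center}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,font=\small]
\begin{scope}
\draw (0,0) rectangle (2,2); \draw (1,0)--(1,2) (0,1)--(1,1);
\node at (.5,1.5){$c_1$}; \node at (.5,.5){$c_2$}; \node at (1.5,1){$a_2$};
\node at (1,-.35){$X$};
\end{scope}
\begin{scope}[xshift=3cm]
\draw[fill=black!15] (1.4,0) rectangle (2,2);
\draw (0,0) rectangle (2,2); \draw (.7,0)--(.7,2) (0,1)--(.7,1);
\node at (.35,1.5){$c_1$}; \node at (.35,.5){$c_2$}; \node at (1.05,1){$a_2$};
\node at (1.7,1){$u$}; \node at (1,-.35){$\tR_1$};
\end{scope}
\begin{scope}[xshift=5.6cm]
\draw[fill=black!15] (1,1.4) rectangle (2,2);
\draw (0,0) rectangle (2,2); \draw (1,0)--(1,2) (0,1)--(1,1);
\node at (.5,1.5){$c_1$}; \node at (.5,.5){$c_2$}; \node at (1.5,.7){$a_2$};
\node at (1.5,1.7){$u$}; \node at (1,-.35){$\tA_{2,1}$};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw[fill=black!15] (1,1) rectangle (2,2);
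\draw (0,0) rectangle (2,2); \draw (1,0)--(1,2) (0,1)--(1,1);
\node at (.5,1.5){$c_1$}; \node at (.5,.5){$c_2$}; \node at (1.5,.5){$a_2$};
\node at (1.5,1.5){$u$}; \node at (1,-.35){$\tB_{2,1}$};
\end{scope}
\begin{scope}[xshift=10.8cm]
\draw[fill=black!15] (.6,1) rectangle (2,2);
\draw (0,0) rectangle (2,2); \draw (1,0)--(1,1) (0,1)--(1,1);
\node at (.3,1.5){$c_1$}; \node at (.5,.5){$c_2$}; \node at (1.5,.5){$a_2$};
\node at (1.3,1.5){$u$}; \node at (1,-.35){$\tC_{2,1}$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A structure of profile $(2,1;1,2)$ and four of its six children, drawn as tilings. Red edges go from a tile to the tiles touching it above, and blue edges to those touching it on the right. The proofs do not use tilings.}
\label{fig:children}
\end{figure}

\begin{proposition}\label{prop:tree}
Every child is a transversal structure. Conversely, every transversal structure of size $n+1\geq2$ is obtained exactly once as a child of a structure of size $n$.
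\end{proposition}

\begin{proof}
In a child, (T1) holds, and (T2) holds at $u$. At its origin, each edge into $u$ takes the place of an erased outgoing edge of the same color, with three exceptions:
\[
b_{j+1}\to u\ \text{ in type }\tR,\qquad c_j\to u\ \text{ in type }\tA,\qquad c_{j+1}\to u\ \text{ in type }\tC.
\]
These are inserted next to an outgoing edge of the same color, respectively $b_{j+1}\to b_j$, $c_j\to a_i$ and $c_{j+1}\to c_j$. The only other change at an inner vertex is that $a_i$ may lose ingoing blue edges, and it keeps at least one. So (T2) holds everywhere. The new faces are triangles, except for the quadrangle $u,c_j,c_{j+1},a_i$ in type $\tB$. By Lemma~\ref{lem:faces} the child is a transversal structure. Its corner vertex is $u$.

Conversely, let $Y$ have size at least $2$, and let $u$ be its corner vertex. By Lemma~\ref{lem:border}, the only out-neighbors of $u$ are $N$ and $E$. Let $c_1,\ldots,c_j$ be its blue in-neighbors from top to bottom, and $d_1,\ldots,d_r$ its red in-neighbors from left to right. Let $F$ be the face between $c_j\to u$ and $d_1\to u$; it has a right angle at $u$. Every other face at $u$ is a triangle, since it contains $N$ or $E$ or has a zero angle at $u$.

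If $F$ had two angles $\pi/4$, then $c_j=W$ and $d_1=S$, so $j=r=1$ by Lemma~\ref{lem:border}. The four triangles at $u$ would fill the outer cycle, and $Y$ would have size $1$. Hence exactly one of the following cases occurs, and we attach a set of edges to each.
\begin{itemize}
\item[($\tR$)] $F$ has a zero angle at $d_1$, and $r=1$. Take blue edges from $c_1,\ldots,c_j$ to $E$.
\item[($\tA$)] $F$ has a zero angle at $c_j$. Take red edges from $d_1,\ldots,d_r$ to $N$, and blue edges from $c_1,\ldots,c_{j-1}$ to $a:=d_1$.
\item[($\tB$)] $F$ is a quadrangle $u,c_j,d_0,d_1$. Take red edges from $d_1,\ldots,d_r$ to $N$, and blue edges from $c_1,\ldots,c_j$ to $a:=d_1$.
\item[($\tC$)] $F$ has a zero angle at $d_1$, and $r\geq2$. Take red edges from $d_2,\ldots,d_r$ to $N$, and blue edges from $c_1,\ldots,c_j$ to $a:=d_2$.
\end{itemize}
Deleting $u$ leaves a face with contour $N,c_1,\ldots,c_j,(d_0),d_1,\ldots,d_r,E$, and the attached edges triangulate it. Call $X$ the resulting map. A child of a given type falls under the case of the same name, and the attached edges are then the erased ones. So $Y$ can only be a child of $X$, and only in one way: the case gives the type, $j$ is the blue indegree of $u$, and $i=\deg_Y N-2$ in types $\tA,\tB,\tC$.

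It remains to see that $X$ is a transversal structure with child $Y$. At its origin, each edge into $u$ is replaced by an outgoing edge of the same color, except for $c_j\to u$ in case ($\tA$) and $d_1\to u$ in cases ($\tR$), ($\tC$). The exceptional edge forms a zero angle with a surviving side of $F$, so no group becomes empty. In cases ($\tA$), ($\tB$), ($\tC$), the angle at $a$ that precedes $a\to u$ in clockwise order is right, because it lies in $F$ in the first two cases and in the triangle $d_1,d_2,u$ in the third. So $a$ is an inner vertex, and the new blue edges at $a$ extend its ingoing blue group at the top. Thus $X$ satisfies (T1) and (T2), and it is a transversal structure by Lemma~\ref{lem:faces}.

In case ($\tR$), the vertices $c_1,\ldots,c_j,d_1$ are the vertices $b_1,\ldots,b_{j+1}$ of $X$. In the other cases, $a,\ldots,d_r$ are its vertices $a_i,\ldots,a_h$ for some $i$. The blue in-neighbors of $a$ in $X$ then start with $c_1,\ldots,c_j$, followed by $d_0$ in case ($\tB$) and by $d_1$ in case ($\tC$). The corresponding row of the table therefore applies to $X$, and it produces $Y$.
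\end{proof}

The profiles of the children are read off the table. As $m_1=1$, the only child with $i=1$ is $\tA_{1,1}$, and it is the only one in which $W$ gains an edge. We get
\begin{equation}\label{eq:rule}
(\ell,k;m_1,\ldots,m_h)\rightsquigarrow
\begin{cases}
(\ell,\,k-j+1;\ m_1,\ldots,m_h,j) & \text{for }\tR_j,\\
(\ell+1,\,k+1;\ 1) & \text{for }\tA_{1,1},\\
(\ell,\,k+1;\ m_1,\ldots,m_{i-1},j) & \text{for }\tA_{i,j},\tB_{i,j},\tC_{i,j}\text{ with }i\geq2.
\end{cases}
\end{equation}
The number of quadrangles increases by one in type $\tB$ and is unchanged otherwise.

\section{Exact counting results}\label{sec:exact}

Let $\square(X)$ be the number of quadrangular inner faces of $X$. Let $t_n(v)$ be the sum of $v^{\square(X)}$ over the transversal structures of size $n$, and let $t_n^{(p,q)}(v)$ be the same sum restricted to $WE$-type $(p,q)$. In this section we show that these numbers count quadrant walks.

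Write $\bx=1/x$ and $\by=1/y$. Define the \emph{step series}
\[
P(x,y)=x\by+\frac{1}{1-\bx-y-(1+v)\bx y},
\]
where the fraction is expanded in powers of $\bx$ and $y$. The weight of a step $(i,j)\in\mathbb{Z}^2$ is the coefficient of $x^iy^j$ in $P$, and the weight of a walk is the product of the weights of its steps. A \emph{quadrant walk} has all its points in $\mathbb{N}^2$, where $\mathbb{N}=\{0,1,\ldots\}$.

Expanding in $\bx$ gives
\begin{equation}\label{eq:g}
P(x,y)=x\by+\sum_{m\geq1}\bx^{\,m-1}g_m,\qquad\text{where}\quad g_m=\frac{(1+(1+v)y)^{m-1}}{(1-y)^m}.
\end{equation}
We have $g_1-1=yg_1$ and $g_{j+1}-g_j=y\big(g_{j+1}+(1+v)g_j\big)$. Adding these identities,
\begin{equation}\label{eq:tele}
\sum_{j=1}^{m}g_j+(1+v)\sum_{j=1}^{m-1}g_j=\by\,(g_m-1).
\end{equation}

Fix $p\geq1$. To a structure $X$ of profile $(\ell,k;m_1,\ldots,m_h)$ we assign the power series
\[
\wt(X)=v^{\square(X)}\,x^{k-1}\,y^{p-\ell}\,g_{m_2}\cdots g_{m_h}\quad\text{if }\ell\leq p,
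\]
and $\wt(X)=0$ if $\ell>p$. Let $[\,\cdot\,]_{\geq}$ be the operator that discards all monomials with a negative exponent of $x$ or $y$.

\begin{lemma}\label{lem:key}
For every transversal structure $X$ of positive size,
\[
\sum_{Y\text{ child of }X}\wt(Y)=\big[P(x,y)\wt(X)\big]_{\geq}.
\]
\end{lemma}

\begin{proof}
Both sides vanish if $\ell>p$, so assume $\ell\leq p$. By \eqref{eq:rule} and \eqref{eq:g}, the children of type $\tR$ contribute
\[
\wt(X)\sum_{j=1}^k\bx^{\,j-1}g_j=\big[(P-x\by)\wt(X)\big]_{\geq}.
\]
Put $\Pi_i=v^{\square(X)}x^{k-1}y^{p-\ell}g_{m_2}\cdots g_{m_i}$, so that $\Pi_1$ is a monomial and $\Pi_h=\wt(X)$. For $i\geq2$, the children $\tA_{i,j}$ and $\tC_{i,j}$ have weight $x\Pi_{i-1}g_j$, and $\tB_{i,j}$ has $v$ times this weight. By \eqref{eq:tele}, their sum over $j$ is
\[
x\Pi_{i-1}\,\by\,(g_{m_i}-1)=x\by\,(\Pi_i-\Pi_{i-1}).
\]
The sum over $2\leq i\leq h$ is thus $x\by\,(\wt(X)-\Pi_1)$. Being a sum of weights, it has no negative exponent. The remaining child $\tA_{1,1}$ has weight $x\by\,\Pi_1$ if $\ell<p$ and $0$ if $\ell=p$, which is $[x\by\,\Pi_1]_{\geq}$ in both cases. So types $\tA,\tB,\tC$ together contribute $[x\by\wt(X)]_{\geq}$.
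\end{proof}

\begin{theorem}\label{thm:walks}
For $n,p,q\geq1$, the number $t_n^{(p,q)}(v)$ is the total weight of the quadrant walks of length $n-1$ from $(0,p-1)$ to $(q-1,0)$. Moreover $t_n(v)=t_{n+2}^{(1,1)}(v)$.
\end{theorem}

\begin{proof}
Let $Q_n$ be the sum of $\wt(X)$ over the structures of size $n$. Proposition~\ref{prop:tree} and Lemma~\ref{lem:key} give
\[
Q_1=y^{p-1},\qquad Q_{n+1}=[P\,Q_n]_{\geq}.
\]
Hence $Q_n$ counts the quadrant walks of length $n-1$ from $(0,p-1)$ according to their endpoint. Each $g_m$ has constant term $1$, so the coefficient of $x^{q-1}y^0$ in $\wt(X)$ is $v^{\square(X)}$ if $(\ell,k)=(p,q)$, and $0$ otherwise. This proves the first statement.

Within the quadrant, the steps leaving the origin are the $(0,j)$ with $j\geq0$, and the steps entering it are the $(-i,0)$ with $i\geq0$. All have weight $1$. Removing the first and last steps of the walks counted by $t_{n+2}^{(1,1)}(v)$ therefore gives $\sum_{p,q\geq1}t_n^{(p,q)}(v)$, which is $t_n(v)$ by Lemma~\ref{lem:border}.
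\end{proof}

The first values of $t_n(v)$ are $1,\,2,\,6,\,24+v,\,116+12v$, as in~\cite{FNS}.

\begin{remark}
The walk model itself is not new. Since
\[
P=x\by\,\Big(1-\frac{\bx y}{1-\bx-y-v\bx y}\Big)^{-1},
\]
it is the model reached in~\cite{FNS} after the grouping of steps. Theorem~\ref{thm:walks} is an identity of polynomials in $v$, so it can be evaluated at negative values. The step $(-i,j)$ has weight $1$ for $v=-2$, and weight $\binom{i+j}{i}$ for $v=-1$. By~\cite{KMSW} and~\cite[Theorem~3.1]{FNS} respectively, $t_n(-2)$ thus counts plane bipolar orientations with $n$ edges, and $t_n(-1)$ counts plane bipolar posets with $n+2$ vertices. This is not used below. \hfill$\triangle$
\end{remark}

\section{Asymptotic counting results}\label{sec:asympt}

As in~\cite{BRS,FNS}, we tilt the step weights into a centered probability distribution and apply the following two theorems. The first is the quadrant case of~\cite[Theorems~1 and~6, Example~2]{DW}, after a translation by $(1,1)$. Its hypothesis on the points $(m,m)$ is what ensures that $V$ and $V'$ are positive.

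\begin{theorem}[Denisov and Wachtel]\label{thm:DW}
Let $(Z_n)$ be a random walk on $\mathbb{Z}^2$ whose steps are independent, identically distributed and centered, with finite moments of all orders. Assume that the two coordinates of a step have correlation $-\xi\in(-1,1)$, and that the differences of possible steps generate $\mathbb{Z}^2$. Assume also that, from any point of $\mathbb{N}^2$, both this walk and the walk with opposite steps can reach $(m,m)$ within $\mathbb{N}^2$ for all large $m$. Then there are functions $V,V'\colon\mathbb{N}^2\to(0,\infty)$ such that, for fixed $A,B\in\mathbb{N}^2$,
\[
\mathbb{P}\big(Z_1,\ldots,Z_n\in\mathbb{N}^2,\ Z_n=B\ \big|\ Z_0=A\big)\sim V(A)\,V'(B)\,n^{-1-\pi/\arccos\xi}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{BRS}}]\label{thm:BRS}
If an integer sequence is equivalent to $c\,\gamma^nn^{-\alpha}$, with $c,\gamma>0$ and $\alpha$ irrational, then its generating function is not D-finite.
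\end{theorem}

We can now prove the theorem of Fusy, Narmanli and Schaeffer. It is stated in~\cite{FNS} for $p,q\geq0$, but the values $p=0$ and $q=0$ must be left out: by Lemma~\ref{lem:border}, no structure of positive size has such a type.

\begin{theorem}[Transversal structures]\label{thm:main}
For $v\geq0$, let
\[
\gamma(v)=\frac{2v^2+18v+27+(9+4v)^{3/2}}{2(2+v)},\qquad
\xi(v)=\frac{4v^2+14v+11+\sqrt{9+4v}}{4(2+v)^2},
\]
and $\alpha(v)=1+\pi/\arccos\xi(v)$. There are a constant $\kappa>0$ and a positive function $f$, both depending on $v$, such that for all fixed $p,q\geq1$,
\[
t_n^{(p,q)}(v)\sim\kappa f(p)f(q)\,\gamma(v)^n\,n^{-\alpha(v)}.
\]
Likewise $t_n(v)\sim c\,\gamma(v)^nn^{-\alpha(v)}$ for some $c>0$. If $v$ is rational, then $\alpha(v)$ is irrational, and none of these sequences has a D-finite generating function. This applies in particular to $v=0$ and $v=1$, where
\[
\gamma(0)=\frac{27}2,\quad\xi(0)=\frac78,\qquad\gamma(1)=\frac{47+13\sqrt{13}}6,\quad\xi(1)=\frac{29+\sqrt{13}}{36}.
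\]
\end{theorem}

\begin{proof}
Let $s=\frac12(1+\sqrt{9+4v})\geq2$, so that $s^2=s+v+2$. Using $1/s=(s-1)/(v+2)$, the constants of the statement take the form
\[
\gamma=\frac{(1+s)^3}{s},\qquad \xi=1-\frac1{2s^2}.
\]
Put $z=1/(1+s)$, and note that $z+(1+v)z^2=s^2z^2$. Consider
\[
L(\lambda,\mu)=P(e^{\lambda}/z,\,ze^{\mu})=\frac{e^{\lambda-\mu}}{z^2}+\frac1D,
\qquad D=1-ze^{-\lambda}-ze^{\mu}-(1+v)z^2e^{\mu-\lambda}.
\]
At $\lambda=\mu=0$, with subscripts for partial derivatives, we have
\[
D=sz^2,\qquad D_\lambda=-D_\mu=-D_{\lambda\lambda}=-D_{\mu\mu}=s^2z^2,\qquad D_{\lambda\mu}=(s^2-s-1)z^2.
\]
Since $D>0$ there, the series defining $L$ converges near the origin. At the origin we obtain
\[
L=\gamma,\qquad L_\lambda=L_\mu=0,\qquad L_{\lambda\lambda}=L_{\mu\mu}=\frac2{z^3},\qquad L_{\lambda\mu}=-\frac{2-s^{-2}}{z^3}.
\]
Multiply the weight of each step $(i,j)$ by $z^{j-i}/\gamma$. This gives a probability distribution with Laplace transform $L/\gamma$. It is thus centered, has moments of all orders, and has correlation $-\xi$.

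The steps $(0,0)$, $(-1,0)$, $(0,1)$ and $(1,-1)$ have positive probability, and the differences of the first three generate $\mathbb{Z}^2$. For large $m$, the walk reaches $(m,m)$ by steps $(0,1)$ followed by steps $(1,-1)$. The opposite walk does so by steps $(1,0)$ followed by steps $(-1,1)$. Hence Theorem~\ref{thm:DW} applies.

The weight of a walk of length $n-1$ from $(0,p-1)$ to $(q-1,0)$ is $\gamma^{n-1}z^{p+q-2}$ times its probability. So Theorem~\ref{thm:walks} gives
\[
t_n^{(p,q)}(v)\sim f(p)\tilde f(q)\,\gamma^nn^{-\alpha},
\]
with $f(p)=z^{p-1}V(0,p-1)$ and $\tilde f(q)=z^{q-1}V'(q-1,0)/\gamma$. Exchanging $W$ with $E$ and $N$ with $S$, and reversing all inner edges, shows that $t_n^{(p,q)}=t_n^{(q,p)}$. Hence $\tilde f=\kappa f$ for some $\kappa>0$. The estimate for $t_n(v)$ follows from $t_n(v)=t_{n+2}^{(1,1)}(v)$.

Now let $v$ be rational, and suppose that $\alpha$ is rational. Then $2\xi$ is a sum of two roots of unity, so $s^{-2}=2-2\xi$ is an algebraic integer, and so is $1/s$. The only possible conjugate of $s$ over $\mathbb{Q}$, besides itself, is $1-s$. The norm of $1/s$ is therefore $1/s$ or $1/(s(1-s))$. Both are nonzero and at most $1/2$ in absolute value, whereas the norm must be an integer. Thus $\alpha$ is irrational.

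Finally let $d$ be the denominator of $v$. Each insertion creates at most one quadrangle, so $d^nt_n^{(p,q)}(v)$ and $d^nt_n(v)$ are integers. By Theorem~\ref{thm:BRS} their generating functions are not D-finite, and rescaling the variable by $d$ does not affect this property.
\end{proof}

\section{Conclusion and open questions}

The quadrant walk behind transversal structures can be read directly from corner insertion, by means of identity~\eqref{eq:tele}. Two questions remain.
\begin{itemize}
\item The generating trees of~\cite{MM} cover many classes of pattern-avoiding rectangulations. For which of these classes is there a product weight that telescopes as in Lemma~\ref{lem:key}?
\item The exponent $\alpha(v)$ is continuous and not constant, so it is rational for some irrational values of $v$. Is the generating function D-finite at any of these values?
\end{itemize}

\end{document}
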